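\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Gradient estimates on the Hamming cube: Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le p\le 2$ and $f:\{-1,1\}^n\to\R$ we show that
$\E|f|^p-|\E f|^p\le C_p\,\E|\nabla f|^p$, where $C_p=\int_0^1(1-r^2)^{p/2-1}\,dr$.
This gives a short proof of a theorem of Ivanisvili, Nazarov and Volberg, with a strictly better constant for $1<p<2$. The argument applies Parseval's identity and Bessel's inequality to a truncation of $f$, and then integrates over the level of truncation.
\end{abstract}

\section{Main result}

Let $n\ge1$, and let $\E$ denote the uniform average over $\{-1,1\}^n$. For a real function $f$ on the cube put
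\[
\partial_jf(x)=\frac{f(x)-f(x_1,\dots,-x_j,\dots,x_n)}{2},\qquad
\nabla f=(\partial_1f,\dots,\partial_nf),
\]
and write $|\cdot|$ for the Euclidean norm. For $q\ge2$ let $s_q$ be the first positive zero of
\begin{equation}\label{series}
N_q(x)={}_1F_1\Big(-\frac q2,\frac12,\frac{x^2}{2}\Big)
=\sum_{m=0}^\infty\frac{(-q)(2-q)\cdots(2m-2-q)}{(2m)!}\,x^{2m}.
\end{equation}
Our aim is a simple proof of the following result.

\begin{theorem}[Ivanisvili--Nazarov--Volberg \cite{INV}]\label{thm:INV}
Let $1<p\le2$ and $p'=\frac{p}{p-1}$. Every $f:\{-1,1\}^n\to\R$, $n\ge1$, satisfies
\begin{equation}\label{INV}
s_{p'}\big(\E|f|^p-|\E f|^p\big)^{1/p}\le\big(\E|\nabla f|^p\big)^{1/p}.
\end{equation}
\end{theorem}

We derive it from a stronger inequality, in which the hypergeometric function does not appear.

\begin{theorem}\label{thm:main}
Let $1\le p\le2$. Every $f:\{-1,1\}^n\to\R$, $n\ge1$, satisfies
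\begin{equation}\label{main}
\E|f|^p-|\E f|^p\le C_p\,\E|\nabla f|^p,\qquad
C_p:=\int_0^1(1-r^2)^{p/2-1}\,dr .
\end{equation}
\end{theorem}

We will see in Lemmas~\ref{lem:zero} and~\ref{lem:integral} that
\begin{equation}\label{compare}
s_{p'}^p\le\frac{3p}{p+4}\le\frac1{C_p}\qquad\text{for}\quad 1<p\le2,
\end{equation}
and that the first inequality is strict when $p<2$. At $p=2$ both theorems are the sharp Poincar\'e inequality. As $p\to1$ the constant $s_{p'}$ tends to zero, whereas $C_p$ tends to $C_1=\pi/2$, the constant in the $L^1$ inequality of Ben Efraim and Lust-Piquard \cite{BELP}. We do not claim that $C_p$ is optimal for $p<2$. Indeed, Han and Wang \cite{HW} recently showed that the best $L^1$ constant is $\sqrt{\pi/2}$ (see Section~\ref{sec:endpoint}).

\medskip

The proof in \cite{INV} starts from the Bellman function behind the sharp square function estimate of Davis \cite{Davis} (see also Wang \cite{Wang}). The properties of this function are established by Sturm comparison, It\^o's formula and optional stopping. A minimax theorem and a double Legendre transform then produce a two-point inequality, which is iterated over the coordinates. None of these steps is needed here. Section~\ref{sec:proof} and two elementary estimates in the Appendix make up the whole proof, and they rely on no result beyond Parseval's identity, Bessel's inequality and calculus.

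\medskip

The closest earlier argument is the semigroup proof of the $L^1$ inequality in Ivanisvili--Li--van Handel--Volberg \cite[Sections 2--3]{ILVV}, which was developed further by Ivanisvili--van Handel--Volberg \cite{IVV} and goes back to Gaussian methods of Ledoux \cite{Ledoux}. Formulas \eqref{cov} and \eqref{sup} below come from these papers. Truncating a function and integrating over the level is the classical device of real interpolation \cite{BL}, and the function $h_\lambda$ that we use is, up to a factor $2$, Huber's \cite{Huber}. Our contribution is to use \eqref{sup} for each value of the semigroup parameter separately, together with the integrated $L^2$ bound \eqref{L2}. This keeps the term $|\E f|^p$ and loses nothing at $p=2$. To our knowledge, \eqref{main} is new for $1<p<2$.

\section{Proof of the main result}\label{sec:proof}

\subsection{A vector field}

For $S\subseteq\{1,\dots,n\}$ let $w_S(x)=\prod_{j\in S}x_j$. These functions form an orthonormal basis, so any $g:\{-1,1\}^n\to\R$ can be written as $g=\sum_S\widehat g(S)w_S$, with $\widehat g(\emptyset)=\E g$. Since $\partial_jw_S$ equals $w_S$ if $j\in S$ and $0$ otherwise, we have $\partial_jg=\sum_{S\ni j}\widehat g(S)w_S$. For $0<r<1$ we attach to $g$ the damped gradient
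\[
V_r=(V_{r,1},\dots,V_{r,n}),\qquad V_{r,j}:=\sum_{S\ni j}r^{|S|-1}\,\widehat g(S)\,w_S .
\]

\begin{lemma}\label{lem:field}
For all $f,g:\{-1,1\}^n\to\R$ we have
\begin{align}
&\E fg=\E f\,\E g+\int_0^1\E\langle\nabla f,V_r\rangle\,dr,\label{cov}\\
&\E g^2\ge(\E g)^2+\int_0^1\E|V_r|^2\,dr,\label{L2}\\
&|V_r(x)|\le\frac{\max|g|}{\sqrt{1-r^2}}\qquad\text{for all } x\in\{-1,1\}^n,\ 0<r<1.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
By Parseval's identity,
\[
\E\langle\nabla f,V_r\rangle=\sum_{S\ne\emptyset}|S|\,r^{|S|-1}\widehat f(S)\widehat g(S),\qquad
\E|V_r|^2=\sum_{S\ne\emptyset}|S|\,r^{2|S|-2}\,\widehat g(S)^2 .
\]
For $k\ge1$ we have $\int_0^1kr^{2k-2}\,dr\le\int_0^1kr^{k-1}\,dr=1$. This gives \eqref{cov} and \eqref{L2}.

To prove \eqref{sup}, let $\xi_1,\dots,\xi_n$ be independent random signs with mean $r$. The variables $\delta_j=(\xi_j-r)/\sqrt{1-r^2}$ are orthonormal. By independence, $\E_\xi\,\delta_jw_S(\xi)$ equals $\sqrt{1-r^2}\,r^{|S|-1}$ if $j\in S$ and $0$ otherwise. Hence
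\[
\E_\xi\,\delta_j\,g(x_1\xi_1,\dots,x_n\xi_n)=\sqrt{1-r^2}\;V_{r,j}(x),
\]
and Bessel's inequality yields $(1-r^2)|V_r(x)|^2\le\E_\xi\,g(x_1\xi_1,\dots,x_n\xi_n)^2\le\max g^2$.
\end{proof}

\subsection{Truncating $f$}

For $\lambda>0$ and $t\in\R$ set
\begin{equation}\label{huber}
h_\lambda(t):=\max_{|y|\le\lambda}\,(2ty-y^2)=
\begin{cases}
t^2,&|t|\le\lambda,\\
2\lambda|t|-\lambda^2,&|t|\ge\lambda.
\end{cases}
\end{equation}
The maximum is attained at the point of $[-\lambda,\lambda]$ nearest to $t$.

\begin{lemma}\label{lem:trunc}
For all $\lambda>0$ and $f:\{-1,1\}^n\to\R$ we have
\begin{equation}\label{trunc}
\E\,h_\lambda(f)\le h_\lambda(\E f)+\int_0^1\E\,h_{\lambda/\sqrt{1-r^2}}\big(|\nabla f|\big)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\max(-\lambda,\min(f,\lambda))$, so that $h_\lambda(f)=2fg-g^2$, and let $V_r$ be the field attached to $g$. By \eqref{cov}, \eqref{L2} and Cauchy--Schwarz,
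\[
\E\,h_\lambda(f)\le\big(2\,\E f\,\E g-(\E g)^2\big)+\int_0^1\E\big(2|\nabla f|\,|V_r|-|V_r|^2\big)\,dr .
\]
Here $|\E g|\le\lambda$, and $|V_r|\le\lambda/\sqrt{1-r^2}$ by \eqref{sup}. Bounding each bracket by the maximum in \eqref{huber} gives \eqref{trunc}.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:INV}}

Both sides of \eqref{main} are continuous in $p\in[1,2]$, so we may assume that $1<p<2$. For $a>0$ and $t\in\R$, substituting $\lambda=a\mu$ and splitting the integral at $\mu=|t|$ gives
\begin{equation}\label{mix}
\int_0^\infty h_{\lambda/a}(t)\,\lambda^{p-3}\,d\lambda=k_p\,a^{p-2}\,|t|^p,
\qquad k_p=\frac{2}{p-1}-\frac1p+\frac1{2-p}>0 .
\end{equation}
Integrate \eqref{trunc} against $\lambda^{p-3}\,d\lambda$. All terms are nonnegative, so the order of integration may be changed. Using \eqref{mix} with $a=1$ and with $a=\sqrt{1-r^2}$, and dividing by $k_p$, we get
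\[
\E|f|^p\le|\E f|^p+\int_0^1(1-r^2)^{p/2-1}\,dr\cdot\E|\nabla f|^p .
\]
This proves Theorem~\ref{thm:main}. For $1<p\le2$ it follows that
\[
0\le s_{p'}^p\big(\E|f|^p-|\E f|^p\big)
\stackrel{\eqref{main}}{\le}s_{p'}^p\,C_p\,\E|\nabla f|^p
\stackrel{\eqref{compare}}{\le}\E|\nabla f|^p,
\]
where the first inequality is Jensen's. Taking $p$-th roots proves Theorem~\ref{thm:INV}.\qed

\section{Remarks and applications}

Nothing in this section is used in the proofs of Theorems~\ref{thm:INV} and~\ref{thm:main}.

\subsection{The centered inequality}

Applying \eqref{main} to $f-\E f$ gives
\[
\E|f-\E f|^p\le C_p\,\E|\nabla f|^p,\qquad
C_p=\frac{\sqrt\pi\,\Gamma(p/2)}{2\,\Gamma((p+1)/2)},\qquad 1\le p\le2 .
\]
The constant in \cite{BELP} is $(\pi/2)^p$, and $C_p<\pi/2$ for $p>1$. Thus one inequality covers both that bound and \eqref{INV} on the whole range of exponents.

\subsection{Going through the square function}

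The Legendre transform in \cite{INV} can also be bypassed by martingale duality, in the spirit of Naor and Schechtman \cite{NS}. Let $d_j$ be the martingale differences of $g$ with respect to the coordinates. Then $\partial_jd_j=d_j$, and so
\[
\E fg-\E f\,\E g=\sum_j\E\,\partial_jf\,d_j\le\E\,|\nabla f|\Big(\sum_jd_j^2\Big)^{1/2}.
\]
That route, however, still requires the sharp square function estimate of Davis, which is the hard part of the original proof. Replacing $(d_1,\dots,d_n)$ by $V_r$ removes this difficulty, because $V_r$ obeys the pointwise bound \eqref{sup}.

\subsection{Endpoint bounds}\label{sec:endpoint}

One can also integrate in $r$ first. Put
\[
W:=\int_0^1V_r\,dr=\nabla\sum_{S\ne\emptyset}\frac{\widehat g(S)}{|S|}\,w_S .
\]

\begin{prop}\label{prop:kappa}
Suppose that $|W|\le\kappa\max|g|$ for every $g:\{-1,1\}^n\to\R$. Then
\[
\E|f|^p-|\E f|^p\le\kappa^{2-p}\,\E|\nabla f|^p
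\]
for all $f:\{-1,1\}^n\to\R$ and $1\le p\le2$.
\end{prop}

\begin{proof}
By \eqref{cov}, \eqref{L2} and Jensen's inequality, $\E fg=\E f\,\E g+\E\langle\nabla f,W\rangle$ and $\E g^2\ge(\E g)^2+\E|W|^2$. The proof of Lemma~\ref{lem:trunc} now gives $\E h_\lambda(f)\le h_\lambda(\E f)+\E h_{\kappa\lambda}(|\nabla f|)$. Integrate using \eqref{mix}, and obtain $p=1,2$ by continuity.
\end{proof}

By \eqref{sup} one may take $\kappa=\pi/2$, but this is not enough for Theorem~\ref{thm:INV}. Numerically, the slopes of $(\pi/2)^{2-p}$, $s_{p'}^{-p}$ and $C_p$ at $p=2$ are about $-0.45$, $-0.41$ and $-0.31$. This is why we kept $r$ in Lemma~\ref{lem:trunc}.

The preprint of Han and Wang shows that one may take $\kappa=\sqrt{\pi/2}$ in every dimension; this is \cite[Theorem 1.1]{HW} with $q=2$, in the dual form given in Section~2.3 there. With that much deeper input, Proposition~\ref{prop:kappa} replaces $C_p$ in \eqref{main} by $(\pi/2)^{1-p/2}$.

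\appendix
\section{Appendix}

Here we prove the two halves of \eqref{compare}.

\subsection{The first zero of $N_q$}

\begin{lemma}\label{lem:zero}
For $q\ge2$ we have $s_q^2\le\frac{3}{q+1}$. Consequently $s_{p'}^p\le\frac{3p}{p+4}$ for $1<p\le2$, with strict inequality if $p<2$.
\end{lemma}

\begin{proof}
Let $a_0,a_1,\dots$ be the terms of \eqref{series} at $x=\sqrt{3/(q+1)}$. Then
\[
a_0+a_1=-\frac{q-2}{2(q+1)},\qquad a_2=\frac{3q(q-2)}{8(q+1)^2}\ge0 .
\]
For $m\ge2$ we have $|2m-q|\le\max(2m,q)\le mq$, and therefore
\[
|a_{m+1}|=\frac{3\,|2m-q|\,|a_m|}{(q+1)(2m+1)(2m+2)}\le\frac{3\,|a_m|}{4m+6}\le\frac{|a_m|}{4}.
\]
Hence $N_q(x)\le a_0+a_1+\frac43a_2=-\frac{q-2}{2(q+1)^2}\le0$. Since $N_q(0)=1$, there is a zero in $(0,x]$.

For $q=p'$ this says that $s_{p'}^2\le1-\frac{2-p}{2p-1}$. As $p/2\le1$, Bernoulli's inequality gives
\[
s_{p'}^p\le1-\frac{p(2-p)}{2(2p-1)}=\frac{3p}{p+4}-\frac{(2-p)^3}{2(2p-1)(p+4)} .\qedhere
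\]
\end{proof}

\subsection{The integral $C_p$}

\begin{lemma}\label{lem:integral}
For $1\le p\le2$ we have $C_p\le\frac{p+4}{3p}$.
\end{lemma}

\begin{proof}
The function $\varphi(r)=(1-r^2)^{p/2-1}-1$ is a series in $r^2,r^4,\dots$ with nonnegative coefficients. Also $\int_0^1r^{2k}\,dr\le\frac43\int_0^1r^{2k+1}\,dr$ for $k\ge1$. Thus
\[
C_p=1+\int_0^1\varphi(r)\,dr\le1+\frac43\int_0^1r\varphi(r)\,dr
=1+\frac43\Big(\frac1p-\frac12\Big)=\frac{p+4}{3p}.\qedhere
\]
\end{proof}

\end{document}
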